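\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Optimally driven degenerate three-level cascade laser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much squeezing a degenerate three-level cascade laser with linear gain coefficient $A$ and cavity damping constant $\kappa$ can produce. The inverse quadrature variance never exceeds $F_0=\frac12+\sqrt{\frac14+A/\kappa}$. This holds for any preparation and any driving of the atoms, to all orders in the coupling. In the usual linear and adiabatic regime, one short pulse applied to each atom gives at least $F_0-1$, whereas a steady drive needs one and a half times the atomic flux to do as well at large $A/\kappa$. For $A=1000$ and $\kappa=0.2$, the reported squeezing of 98.3\% rises to 98.58\%, against an absolute limit of 98.60\%. We also find the optimum, to within an additive constant, when part of the output is detected and fed back. The squeezing then reaches 99.5\% at a detection efficiency of 0.9 and 99.98\% at unit efficiency.
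\end{abstract}
\maketitle

\section{INTRODUCTION}

Three-level atoms with a coherence between their outer levels have long been studied as a source of squeezed light \cite{scully,ansari,fesseha,tesfa}. In the degenerate cascade laser such atoms cross a cavity that is resonant with both steps of the cascade. The coherence is either carried in by the atoms \cite{scully,fesseha} or created by a classical field \cite{ansari}. The resources of the device are measured by its linear gain coefficient $A$ and its cavity damping constant $\kappa$.

Tesfa \cite{tesfa} combined an injected coherence with a steady drive and found 98.3\% intracavity squeezing for $A=1000$ and $\kappa=0.2$. Other authors have added a second source of squeezing, either a pumped crystal \cite{fesseha,alebachew,alebachew2} or a squeezed reservoir \cite{alebachew2,hiluf}. Related engineered reservoirs have been developed for mechanical, microwave and cold-atom systems \cite{kronwald,dassonneville,grande}, and a variance falling as the inverse square root of the cooperativity is familiar there \cite{kronwald}. Entangled atomic beams have also been considered \cite{miao}. These works optimize particular schemes. The general limits on squeezing that we know of \cite{genoni,harwood,massel} concern linear bosonic systems, and they do not say what the atoms can achieve when their preparation and driving are unrestricted.

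In this paper we answer that question. We allow a fraction $\zeta$ of the output to be detected and fed back, so that $\zeta=0$ is the laser of Ref.~\cite{tesfa}. Put $\kappa_1=\zeta\kappa$ and $\kappa_2=(1-\zeta)\kappa$, and let $F_\zeta>1$ be the positive root of
\begin{equation}\label{F}
\kappa_2F^2+(\kappa_1-\kappa_2)F=A+\kappa_1 .
\end{equation}
In particular,
\begin{equation}\label{F01}
F_0=\frac12+\sqrt{\frac14+\frac A\kappa},\qquad F_1=1+\frac A\kappa .
\end{equation}
We prove that the inverse quadrature variance cannot exceed $F_\zeta$ under any control of the atoms. The proof uses neither the linear nor the adiabatic approximation. We then show, within the approximations of Ref.~\cite{tesfa}, that a single echo pulse per atom gives at least $F_0-1$ without feedback and at least $F_\zeta-2$ with it. We also obtain the limit for the output noise and calculate the mean photon number.

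Several ingredients come from earlier work. Using the environment to cancel part of a generator is the idea behind the precision bounds of noisy metrology \cite{escher,demkowicz}, which we adapt here to the generation of squeezing. The feedback is that of Wiseman and Milburn \cite{wiseman}, who showed that it enhances existing intracavity squeezing. Shaping the interaction during an atomic transit \cite{sarlette} and cancelling noise with an echo \cite{leroux} have been used for other purposes. To our knowledge, the limit $F_\zeta$ and the pulse that attains it are new.

\section{Master equation}

Let $|a\rangle$, $|b\rangle$ and $|c\rangle$ be the upper, middle and lower levels. The Hamiltonian of one atom is \cite{tesfa}
\begin{align}\label{H}
\hat H&=\hat H_g+\frac{i\Omega}{2}\big(|c\rangle\langle a|-|a\rangle\langle c|\big),\\
\hat H_g&=ig\,\hat a\big(|a\rangle\langle b|+|b\rangle\langle c|\big)+\text{H.c.}\notag
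\end{align}
We let the real amplitude $\Omega$ depend on the age of the atom, meaning the time since its entry. Atoms enter at the rate $r_a$. All three levels decay at the rate $\gamma$ to levels that do not couple to the field, and
\begin{equation}
A=\frac{2r_ag^2}{\gamma^2},\qquad k=\frac\kappa A .
\end{equation}

The quadratures $\hat a_+=\hat a^\dagger+\hat a$ and $\hat a_-=i(\hat a^\dagger-\hat a)$ obey $[\hat a_+,\hat a_-]=2i$. Their variances $V_\pm=\Delta a_\pm^2$ equal 1 in the vacuum. With $|\pm\rangle=(|a\rangle\pm|c\rangle)/\sqrt2$ we have
\begin{align}\label{Hg}
\hat H_g&=\frac{g}{\sqrt2}\,(\hat a_+\hat\sigma_2-\hat a_-\hat\sigma_1),\\
\hat\sigma_1&=|+\rangle\langle b|+|b\rangle\langle+|,\quad
\hat\sigma_2=i\big(|-\rangle\langle b|-|b\rangle\langle-|\big).\notag
\end{align}
Both atomic operators have norm 1.

In this section the atoms are independent, arrive as a Poisson process, and enter in a real superposition of $|a\rangle$ and $|c\rangle$. We measure the age $s$ and the lifetime $\tau$ in units of $1/\gamma$. Under the drive alone, the atomic state is
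\begin{equation}\label{psi}
|\psi(s)\rangle=\cos\phi(s)|+\rangle-\sin\phi(s)|-\rangle,\quad
\frac{d\phi}{ds}=\frac{\Omega}{2\gamma}.
\end{equation}
The parameter $\eta$ of Ref.~\cite{tesfa} is $\sin2\phi(0)$.

In the adiabatic limit, $\gamma\to\infty$ at fixed $g/\gamma$, $r_a$ and $\kappa$, the transits are instantaneous. The field then obeys the Scully--Lamb equation \cite{book}
\begin{equation}\label{SL}
\frac{d\hat\rho}{dt}=r_a(\Phi\hat\rho-\hat\rho)+\kappa\mathcal D[\hat a]\hat\rho .
\end{equation}
Here $\mathcal D[\hat L]\hat\rho=\hat L\hat\rho\hat L^\dagger-\frac12\{\hat L^\dagger\hat L,\hat\rho\}$, and $\Phi$ is the effect of one atom, averaged over its lifetime with the weight $e^{-\tau}$. We write $\E$ for this average.

To expand $\Phi$, note that $\langle b|\hat H_g|\psi(s)\rangle=ig\hat\ell(s)$, where $\hat\ell=(\hat a_+\sin\phi+i\hat a_-\cos\phi)/\sqrt2$. Define
\begin{align}
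p(s)&=\int_0^s\cos\phi\,ds', & q(s)&=\int_0^s\sin\phi\,ds',\\
I_-&=\int_0^\tau q'p\,ds, & I_+&=\int_0^\tau p'q\,ds,\notag
\end{align}
so that $I_-+I_+=p(\tau)q(\tau)$. To second order in $g$, an atom with lifetime $\tau$ acts on the field through the Kraus operators $(g/\gamma)\hat K$ and $1-(g/\gamma)^2\hat J$, where
\begin{align}
\hat K&=\int_0^\tau\hat\ell\,ds=\frac{q(\tau)\hat a_++ip(\tau)\hat a_-}{\sqrt2},\\
\hat J&=\int_0^\tau\! ds\int_0^s\! ds'\,\hat\ell^\dagger(s)\hat\ell(s')
=\tfrac12\hat K^\dagger\hat K+i\hat H_e ,\notag
\end{align}
and $\hat H_e=\frac14(I_--I_+)\{\hat a_+,\hat a_-\}$. The linear master equation is therefore
\begin{equation}\label{ME}
\frac{d\hat\rho}{dt}=\frac A2\,\E\big(\mathcal D[\hat K]\hat\rho-i[\hat H_e,\hat\rho]\big)+\kappa\mathcal D[\hat a]\hat\rho .
\end{equation}

The adjoint of the map in parentheses sends $\hat a_\pm$ to $-2I_\pm\hat a_\pm$. It sends $\hat a_-^2$ to $2q^2-4I_-\hat a_-^2$ and $\hat a_+^2$ to $2p^2-4I_+\hat a_+^2$. Hence
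\begin{equation}\label{Vdot}
\frac{dV_\pm}{dt}=\kappa+AD_\pm-(\kappa+AG_\pm)V_\pm ,
\end{equation}
with
\begin{align}\label{GD}
G_-&=2\!\int_0^\infty\! e^{-s}q'p\,ds, & D_-&=\E q^2=2\!\int_0^\infty\! e^{-s}q'q\,ds,\notag\\
G_+&=2\!\int_0^\infty\! e^{-s}p'q\,ds, & D_+&=\E p^2 .
\end{align}
If $k+G_\pm>0$ for both signs, there is a steady state, in which
\begin{equation}\label{Vss}
V_\pm=\frac{k+D_\pm}{k+G_\pm}.
\end{equation}

The error made in passing from Eq.~\eqref{SL} to Eq.~\eqref{Vdot} can be bounded. Let $\hat Q=(\hat a^\dagger\hat a+1)^2$, and let $C$ denote numerical constants. A polynomial in $\hat a,\hat a^\dagger$ of degree at most four, with bounded atomic coefficients, has an expectation of at most $C\langle\hat Q\rangle$ in modulus. In the Dyson series for a field polynomial, the first commutator with $\hat H_g$ lowers the degree by one, and each later commutator raises it by at most one. Odd orders have zero expectation, because they take $|\psi\rangle$ to $|b\rangle$.

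It follows that $\langle\hat Q\rangle$ grows by at most a factor $e^{Cg\tau/\gamma}$ during a transit, and this factor can be averaged over $\tau$ for small $g/\gamma$. The series for $\hat Q$ with a second-order remainder then gives $\langle\hat Q\rangle\le e^{C(A+\kappa)t}$, starting from the vacuum. The series for $\hat a_\pm^2$ with a fourth-order remainder gives an error of at most $CA(g/\gamma)^2\langle\hat Q\rangle$ in Eq.~\eqref{Vdot}. Thus Eq.~\eqref{Vdot} becomes exact on every finite time interval as $g/\gamma\to0$ at fixed $A$ and $\kappa$.

\section{Stochastic differential equation}\label{exact}

We now drop both approximations and the restrictions on the atoms. We assume only the following.

(i) The mode is damped into vacuum at the rate $\kappa$. It couples to each atom present through $\hat H_g$. The only other operations on it are displacements.

(ii) Each atom decays after an exponentially distributed time of mean $1/\gamma$, independently of everything else, and is inaccessible afterwards. The arrival times are fixed or independently random. The mean number of atoms present is at most $r_a/\gamma$, as it is for any stationary beam of flux $r_a$.

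(iii) The atoms may be in any joint state. Until they decay, they may be driven, detuned, measured, or coupled to each other and to auxiliary systems in any way.

(iv) A fraction $\zeta$ of the output is measured in any manner, and the rest is lost. The record may be used to control the atoms and to displace the field.

Assumption (iii) includes entangled atoms and any additional atomic relaxation. A phase shift of $\hat a$ can be absorbed into the phases of $|a\rangle$ and $|c\rangle$, so a bound on $\hat a_-$ applies to every quadrature.

Since the three levels decay at the same rate, a decay amounts to discarding the atom. We may equally well keep the atom, frozen and uncoupled, from its decay time $t_j$ onwards. We also describe all measurements unitarily, through their records. For given arrival and decay times the whole evolution is then unitary.

Splitting the output is equivalent to having two ports with rates $\kappa_1$ and $\kappa_2$. By Eq.~\eqref{Hg}, the exact Heisenberg--Langevin equation \cite{gardiner} is
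\begin{align}\label{HL}
d\hat a_+={}&-\frac\kappa2\hat a_+dt+\sqrt{\kappa_1}\,d\hat W_1+\sqrt{\kappa_2}\,d\hat W_2+d\hat Z\notag\\
&-\sqrt2\,g\sum_j\chi_j(t)\hat\sigma_1^{(j)}(t)\,dt .
\end{align}
Here $\hat W_{1,2}$ are the plus quadratures of the integrated vacuum inputs, with $\langle d\hat W_l^2\rangle=dt$. The indicator $\chi_j$ equals 1 while atom $j$ is present, and $\hat Z$ is the applied displacement, a function of the record. The lost output is
\begin{equation}\label{out}
d\hat W^{\rm out}_+=\sqrt{\kappa_2}\,\hat a_+dt-d\hat W_2 .
\end{equation}

Take smooth real functions $f$ and $h$ on $[0,T]$ with
\begin{equation}\label{fh}
\sqrt{\kappa_2}\,h=\dot f-\frac\kappa2f ,
\end{equation}
and form the Hermitian operator
\begin{align}\label{Y}
\hat Y={}&f(T)\hat a_+(T)-\int_0^Th\,d\hat W_+^{\rm out}-\int_0^Tf\,d\hat Z\notag\\
&+\frac{\sqrt2\,g}{\gamma}\sum_{0<t_j\le T}f(t_j)\,\hat\sigma_1^{(j)}(t_j).
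\end{align}
The last three terms belong to the lost light, the record and the frozen atoms. At time $T$ these are subsystems distinct from the cavity mode, so
\begin{equation}\label{comm}
[\hat Y,\hat a_-(T)]=2if(T).
\end{equation}

We now integrate $d(f\hat a_+)$ using Eq.~\eqref{HL}. The terms in $\hat a_+dt$ cancel by Eqs.~\eqref{out} and \eqref{fh}. This leaves $\hat Y=\hat Y_0+\hat M$, where
\begin{align}
\hat Y_0&=f(0)\hat a_+(0)+\sqrt{\kappa_1}\int_0^T\! f\,d\hat W_1\notag\\
&\quad+\int_0^T\!(\sqrt{\kappa_2}f+h)\,d\hat W_2,\\
\hat M&=\frac{\sqrt2\,g}{\gamma}\sum_j\int_0^Tf\,\hat\sigma_1^{(j)}(t)\,dm_j .
\end{align}
Here $dm_j=dN_j-\gamma\chi_jdt$, and $N_j$ jumps from 0 to 1 at $t_j$.

Let $\E$ now denote the average over all arrival and decay times. By assumption (ii), the $m_j$ are martingales. Given the past, their increments have zero mean and covariance $\delta_{jl}\gamma\chi_jdt$. The Heisenberg operator $\hat\sigma_1^{(j)}(t)$ may be very complicated, but it has norm 1 and depends only on decays before $t$. Applied to a purification of the initial state, $\hat M$ is therefore an ordinary vector-valued stochastic integral. Its mean is zero, and the It\^o isometry gives
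\begin{align}
\E\langle\hat M^2\rangle&=\frac{2g^2}{\gamma}\int_0^Tf^2\sum_j\E\big[\chi_j\big\langle(\hat\sigma_1^{(j)})^2\big\rangle\big]dt\notag\\
&\le A\int_0^Tf^2dt .
\end{align}
The operator $\hat Y_0$ does not depend on the decay times, so its cross terms with $\hat M$ average to zero. The three parts of $\hat Y_0$ are mutually uncorrelated. We conclude that
\begin{align}\label{Y2}
\E\langle\hat Y^2\rangle\le{}&f(0)^2\langle\hat a_+^2(0)\rangle\notag\\
&+\int_0^T\big[(A+\kappa_1)f^2+(\sqrt{\kappa_2}f+h)^2\big]dt .
\end{align}
The atomic state and the drive do not appear on the right.

\section{Quadrature variance}

We first derive the general limit. With $F=F_\zeta$, choose
\begin{gather}
f=e^{\Lambda(t-T)},\qquad h=\sqrt{\kappa_2}\,(F-1)f,\\
\Lambda=\frac\kappa2+\kappa_2(F-1).\notag
\end{gather}
This satisfies Eq.~\eqref{fh}. The integrand in Eq.~\eqref{Y2} is $(A+\kappa_1+\kappa_2F^2)f^2$, which equals $2\Lambda Ff^2$ by Eq.~\eqref{F}. Hence
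\begin{equation}
\E\langle\hat Y^2\rangle\le F+\big(\langle\hat a_+^2(0)\rangle-F\big)e^{-2\Lambda T}.
\end{equation}
For each set of times and each real number $m$, Eq.~\eqref{comm} and the uncertainty relation give $\langle(\hat a_--m)^2\rangle\langle\hat Y^2\rangle\ge1$. Averaging the square root of this inequality and applying the Cauchy--Schwarz inequality, we get $V_-(T)\,\E\langle\hat Y^2\rangle\ge1$. Therefore every laser obeying (i)--(iv) satisfies
\begin{equation}\label{limit}
\boxed{\;1/V_-\le F_\zeta\;}
\end{equation}
at all times if the field starts in the vacuum. The same bound holds as $T\to\infty$ for any initial state of finite photon number, and so in any such steady state.

We next show that a steady drive falls short of this limit. Put $x=\Omega/\gamma$, $z=1+x^2$, and
\begin{equation}
Re^{i\beta}=1-\frac{x^2}2+\frac{3ix}2,\qquad R^2=\frac{z(z+3)}4 .
\end{equation}
For $\phi(s)=\phi(0)+xs/2$, the integrals in Eq.~\eqref{GD} give
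\begin{equation}
R^2G_-=R\sin\vartheta+\frac{xz}2,\quad R^2D_-=z-R\cos\vartheta ,
\end{equation}
with $\vartheta=2\phi(0)+\beta$. Inserted in Eq.~\eqref{Vss}, these reproduce the variance of Ref.~\cite{tesfa}.

Let $\Theta=z^2-R^2\cos^2\vartheta=R^2\sin^2\vartheta+\frac34zx^2$. Since $R\le z$, we have $R^2D_-\ge\Theta/(2z)$. The Cauchy--Schwarz inequality gives $R^4G_-^2\le\Theta(1+z/3)=4R^2\Theta/(3z)$. Together these yield
\begin{equation}\label{83}
G_-^2\le\tfrac83D_- .
\end{equation}
Then $D_--G_-V_-\ge-\frac23V_-^2$, and Eq.~\eqref{Vdot} at steady state implies $k(1-V_-)\le\frac23V_-^2$. That is,
\begin{equation}\label{uniform}
\frac1{V_-}\le\frac12+\sqrt{\frac14+\frac{2A}{3\kappa}}
\end{equation}
for every real superposition and every steady drive amplitude. For $A=1000$ and $\kappa=0.2$ the right side is 58.24, or 98.28\% squeezing. The result of Ref.~\cite{tesfa} is thus essentially the best in its family.

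To see how to do better, integrate by parts in Eq.~\eqref{GD} to get $G_-=2\E[q(p-p')]$. For small $\phi$ we have $p\simeq\tau$, so $G_-\simeq2\E[q(\tau)(\tau-1)]$. At a given noise $D_-=\E q^2$, this damping is largest when $q\propto\tau-1$. An undriven atom has $q\propto\tau$, and the optimum of Ref.~\cite{tesfa} has $q\propto\tau^2$. Neither has the required negative offset, which suggests an echo.

We therefore inject the atoms in the state $|-\rangle$, so that $\phi=-\pi/2$, and leave them undriven until the age $s_0$. A short pulse of area $\pi+2\arcsin\nu$, with $0<\nu<1$, then sets $\sin\phi=\nu$. No further drive is applied. In an atomic beam, the pulse can be a narrow driving zone just inside the cavity.

Before the pulse, $p=0$ and $q=-s$. After it, $p=\sqrt{1-\nu^2}\,(s-s_0)$ and $q=\nu(s-s_0)-s_0$. Equation \eqref{GD} gives
\begin{align}\label{echo}
G_-&=2\nu\sqrt{1-\nu^2}\,e^{-s_0},\notag\\
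G_+&=2(\nu-s_0)\sqrt{1-\nu^2}\,e^{-s_0},\notag\\
D_-&=2\int_0^{s_0}se^{-s}ds+2\nu(\nu-s_0)e^{-s_0},\notag\\
D_+&=2(1-\nu^2)e^{-s_0}.
\end{align}
These coefficients vary continuously with the pulse duration, so a sufficiently short finite pulse reproduces them to any accuracy.

We choose $s_0=\nu$. Then $G_+=0$, and the laser is stable because $\kappa>0$. Using $e^{2\nu}\le(1+\nu)/(1-\nu)$, we also find
\begin{equation}\label{est}
D_-\le\nu^2,\qquad 2\nu(1-\nu)\le G_-\le2\nu .
\end{equation}
Now take $\nu=1/F_0$, for which $k=k\nu+\nu^2$. Equation \eqref{Vss} gives
\begin{equation}\label{step}
V_-\le\frac{\nu(k+2\nu)}{k+2\nu-2\nu^2}\le\frac{\nu}{1-\nu}.
\end{equation}
Thus, for all $A$ and $\kappa$, the echo yields
\begin{equation}\label{attain}
\boxed{\;1/V_-\ge F_0-1\;}
\end{equation}
at steady state, within one unit of the limit \eqref{limit}. This exceeds the bound \eqref{uniform} whenever $A/\kappa>30$. For large $A/\kappa$ the variance falls from $\sqrt{3\kappa/2A}$ to the optimal $\sqrt{\kappa/A}$. For $A=1000$ and $\kappa=0.2$ we have $F_0=71.21$, and Eqs.~\eqref{Vss} and \eqref{echo} give $1/V_-=70.55$.

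We now turn to $\zeta>0$. We measure the minus quadrature of the detected light by homodyning, and displace $\hat a_-$ by $\lambda$ times the photocurrent with negligible delay \cite{wiseman}. This leaves $\hat a_+$ unaffected. In the equation for $V_-$ it replaces the cavity damping $\kappa$ by $\kappa-2\lambda\sqrt{\kappa_1}$, and the cavity noise $\kappa$ by $\kappa_2+(\sqrt{\kappa_1}-\lambda)^2$. The added terms of the master equation are quadratic, so the error estimate of Sec.~II still applies.

Take $s_0=\nu=1/F_\zeta$ and $\lambda=\sqrt{\kappa_1}(1-\nu)$, and suppose that $F_\zeta>2$. With $\Gamma=\kappa_2-\kappa_1+2\kappa_1\nu$, the steady variance is
\begin{equation}\label{Vfb}
V_-=\frac{\kappa_2+\kappa_1\nu^2+AD_-}{\Gamma+AG_-}.
\end{equation}
Let $L=\Gamma+2A\nu$. Equation \eqref{F} can be rewritten as
\begin{equation}
\kappa_2+\kappa_1\nu^2+A\nu^2=\nu L ,
\end{equation}
which also shows that $L\ge A\nu$. By Eq.~\eqref{est}, the numerator in Eq.~\eqref{Vfb} is at most $\nu L$. The denominator is at least $L-2A\nu^2\ge(1-2\nu)L>0$. The loop is therefore stable, and
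\begin{equation}\label{attainfb}
\boxed{\;1/V_-\ge F_\zeta-2\;}
\end{equation}
for every efficiency. At large $A/\kappa$, the optimal variance is $\sqrt{(1-\zeta)\kappa/A}$ for fixed $\zeta<1$ and $\kappa/A$ for $\zeta=1$. The change of exponent is due to the feedback. The echo is what brings the laser to the limit \eqref{limit}.

Finally, we compare with lasers that have a second source of squeezing. The pumped crystal of Refs.~\cite{fesseha,alebachew} lies outside assumption (i). It adds $\mp2\varepsilon$ to the damping of $V_\pm$ in Eq.~\eqref{Vdot}, and stability requires $2\varepsilon<\kappa+AG_+$. Since $|p|\le\tau$, we have $G_-+G_+=2\E[pq]\le2\sqrt{2D_-}$. Hence $V_-\ge(k+D_-)/(2k+2\sqrt{2D_-})$, and minimizing over $D_-$ gives
\begin{equation}\label{crystal}
1/V_-\le1+\sqrt{1+2A/\kappa}.
\end{equation}
Such lasers can exceed $F_0$. For large $A/\kappa$, however, the echo with feedback surpasses them without a crystal as soon as $\zeta>1/2$. Table~\ref{tab} collects the values.

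For a squeezed reservoir \cite{hiluf} and $\zeta=0$, the input variances are $e^{\pm2r}$, and the last term of Eq.~\eqref{Y2} acquires a factor $e^{2r}$. Let $F$ be the positive root of $\kappa e^{-2r}F^2-\kappa F=A$. The choice $\Lambda=\kappa(e^{-2r}F-\frac12)$, with $h$ from Eq.~\eqref{fh}, gives $1/V_-\le F$. For the echo with $\nu=1/F$, the numerator of $V_-$ is $ke^{-2r}+D_-\le\nu(k+2\nu)$. Equation \eqref{step} is then unchanged, and $1/V_-\ge F-1$. The echo is thus within one unit of the optimum for this reservoir too.

\begin{table}[t]
\caption{\label{tab}Inverse variance $1/V_-$ for $A=1000$ and $\kappa=0.2$, evaluated from the closed expressions in the text. The last column is the squeezing reached.}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & Reached & Upper bound & Squeezing\\ \hline
Steady drive \cite{tesfa} & 58.1 & 58.3 & 98.28\%\\
Echo, $\zeta=0$ & 70.5 & 71.3 & 98.58\%\\
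Crystal \cite{fesseha,alebachew} & -- & 101.1 & $<99.02\%$\\
Echo, $\zeta=0.9$ & 217.6 & 219.7 & 99.54\%\\
Echo, $\zeta=1$ & 4999 & 5001 & 99.98\%
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Squeezing spectrum}

The same method limits the noise of the output light. We return to a vacuum reservoir with $\zeta=0$, and take $f(0)=f(T)=0$. Equation \eqref{fh} then gives
\begin{equation}
\int(\sqrt\kappa f+h)^2dt=\int h^2dt=\frac1\kappa\int\Big(\dot f^2+\frac{\kappa^2f^2}4\Big)dt .
\end{equation}
Let $\hat X=\int h\,d\hat W_-^{\rm out}$ be the filtered minus quadrature of the output. It commutes with the frozen atoms, so $[\hat Y,\hat X]=-2i\int h^2dt$. The uncertainty relation and Eq.~\eqref{Y2} give
\begin{equation}
\frac{\Delta X^2}{\int h^2dt}\ge\frac{\int h^2dt}{\int h^2dt+A\int f^2dt}.
\end{equation}
Choose $f=\sin(\pi t/T)\cos\omega t$ and let $T\to\infty$. In a steady state the left side tends to the output spectrum $S_-(\omega)$ wherever this is continuous, with shot noise equal to 1. Hence, for any control of the atoms,
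\begin{equation}\label{Slimit}
S_-(\omega)\ge\frac{\omega^2+\kappa^2/4}{\omega^2+\kappa^2/4+\kappa A}.
\end{equation}
In particular, $S_-(0)\ge k/(4+k)$.

In the linear theory, the quantum regression theorem gives
\begin{equation}
S_-(0)=1+\frac{4k(V_--1)}{k+G_-}=\frac{(G_--k)^2+4kD_-}{(G_-+k)^2}.
\end{equation}
For a steady drive, Eq.~\eqref{83} and the Cauchy--Schwarz inequality applied to $G_-+k=(k-G_-)+2G_-$ give $S_-(0)\ge3k/(8+3k)$. For the echo with $k<2$, we match the atomic damping to the cavity damping, as in Ref.~\cite{kronwald2}, by taking $s_0=\nu=k/2$. Equation \eqref{est} then gives
\begin{equation}
\frac{k}{4+k}\le S_-(0)\le\frac{k(4+k)}{(4-k)^2}.
\end{equation}
For large $A/\kappa$ the echo therefore reaches the limit $\kappa/4A$, while a steady drive cannot go below $3\kappa/8A$. The best pulse for the output differs from the best pulse for the intracavity field.

\section{Mean photon number}

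The mean photon number is $\bar n=(V_++V_--2)/4$. For the echo with $s_0=\nu$, Eqs.~\eqref{Vss} and \eqref{echo} give
\begin{equation}
\bar n=\frac{A}{2\kappa}(1-\nu^2)e^{-\nu}-\frac{1-V_-}4 .
\end{equation}
At $A=1000$ and $\kappa=0.2$ this is about $2.5\times10^3$, compared with about 40 at the optimum of Ref.~\cite{tesfa}. The added photons are noise in the plus quadrature, so the state is far from minimum uncertainty.

Most of this noise can be removed at little cost by applying the pulse earlier. Put $s_0=(1-\mu)\nu$ and $\nu=\sqrt{k/(1+\mu^2)}$, with $0<\mu\le1$ fixed and $\zeta=0$. To leading order in small $k$, Eq.~\eqref{echo} gives
\begin{equation}
V_-\simeq\sqrt{(1+\mu^2)k},\qquad V_+V_-\simeq\frac{1+\mu^2}{\mu}.
\end{equation}
The value $\mu=1$ is the undriven laser, and every $\mu<1/\sqrt2$ improves on the best steady drive. With $\mu=0.1$, the variance is only 0.5\% above the optimum and $V_+V_-\simeq10$. This choice also makes $G_+$ positive, which leaves a margin against errors in the timing of the pulse.

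\section{CONCLUSION}

We have found the largest inverse quadrature variance of the degenerate three-level cascade laser to within an additive constant, with or without feedback from the output. Without feedback the optimal variance at large $A/\kappa$ is $\sqrt{\kappa/A}$. One pulse per atom reaches it, and lowers the variance by a factor $\sqrt{3/2}$ relative to the best steady drive. Entanglement between the atoms, saturation and more elaborate driving cannot improve on the limit. With feedback, the same pulse reaches the corresponding limit at every detection efficiency.

The upper bounds \eqref{limit} and \eqref{Slimit} are exact under assumptions (i)--(iv), which include the decay of all three levels. The performance of the echo was derived in the linear and adiabatic regime, with the linearization controlled on finite time intervals. This suffices to show that the all-time bound \eqref{limit} is sharp up to the stated constants. We have not calculated the stationary state of the saturated laser at finite $g/\gamma$.

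\end{document}
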